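\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\s}{{\underline{s}}}
\newcommand{\rr}{{\underline{r}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Devaney's exponential continua are all homeomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the exponential maps $E_\lambda(z)=\lambda e^z$ with $\lambda>1/e$. The points whose orbit stays in the strip $0\le \im z\le\pi$ form, once compactified, an indecomposable continuum, and Devaney asked whether different parameters give different continua. It is known that no two of these maps are topologically conjugate in the plane. We show that the continua are nevertheless all homeomorphic, and that the homeomorphisms can be chosen to conjugate the dynamics. More generally, any two of these maps are conjugate on the set of points whose orbit stays in a strip $|\im z|\le N\pi$. Moreover, the topological type of the set of points with a given bounded itinerary is determined by the positions of the zeros in the itinerary.
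\end{abstract}

\section{Introduction}

Let $f\colon\C\to\C$ be a transcendental entire function. Its \emph{Julia set} $\mathcal J(f)$ consists of the points near which the iterates $f^n$ fail to form a normal family, and its \emph{escaping set} consists of the points whose orbit tends to infinity. For many functions the escaping set is a union of curves, called \emph{hairs}, which are labelled by symbolic sequences. A hair may land at a point. It may also accumulate on an \emph{indecomposable continuum}, that is, a compact connected set which is not the union of two proper subcontinua. This paper concerns the topological type of such continua in the family where they were first found,
\[
E_\lambda(z)=\lambda e^z,\qquad \lambda>0.
\]

For $0<\lambda<1/e$ the Julia set is a Cantor bouquet of landing hairs, and Aarts and Oversteegen \cite{AO} proved that all these Julia sets are homeomorphic. For $\lambda>1/e$ the asymptotic value $0$ escapes along the real axis and the Julia set is the whole plane \cite{Mis,BR,Dev84}. In this range, Devaney \cite{Dev93} studied the invariant set
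\[
\Lambda_\lambda:=\{z\in\C:\ 0\le \im E_\lambda^n(z)\le\pi\ \text{ for all } n\ge0\}.
\]
It contains a dense sequence of curves, namely $\R$, $\R+\pi i$ and the successive preimages of the latter. Joining consecutive curves at their ends gives a compactification $\widehat\Lambda_\lambda$, which we recall in Section \ref{sec-basic}. Devaney proved that $\widehat\Lambda_\lambda$ is an indecomposable continuum, and asked whether the continua of two different parameters are homeomorphic (see \cite{Dev93,Dev04}, and \cite{DM} for a semilinear model of these sets).

There were good reasons to expect that they are not. Douady and Goldberg \cite{DoG} had shown that $E_\lambda$ and $E_\mu$ are not topologically conjugate when $\lambda,\mu>1/e$ are distinct. For the analogous continua of one-dimensional dynamics, the inverse limits of tent maps, distinct slopes in $[\sqrt2,2]$ do give distinct continua \cite{BBS}. In the other direction, Rempe \cite{Rem06} constructed conjugacies between arbitrary exponential maps on sets of orbits which stay in a right half-plane, far from the asymptotic value. These do not reach $\Lambda_\lambda$, whose topology is created by orbits that return arbitrarily close to $0$. To our knowledge, Devaney's question has not been decided for any pair of distinct parameters.

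Further indecomposable continua were found by Devaney and Jarque \cite{DJ}, for bounded itineraries containing long blocks of zeros, and by Rempe \cite{Rem07}. Fagella and Jov\'e \cite{FJ} found them in the boundary of a Baker domain of $z+e^{-z}$. They code this boundary by the inverse branches of the map in a strip. Adapting \cite{DG}, they construct its hairs by placing squares of fixed size along the orbits of a real model map and pulling them back. The inverse branches do not contract uniformly, but it is enough that they contract by a definite factor infinitely often. The rest of the boundary is then reached through the density of the preimages of the two lines which bound the strip.

We follow the same scheme, with one change. The squares of \cite{FJ} follow escaping orbits only. We place boxes along \emph{all} orbits, including those which oscillate between $0$ and infinity. This requires a model with infinitely many folds, and that model turns out not to depend on the parameter.

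\subsection*{Statement of results}

Our first result answers Devaney's question.

\begin{thmA}{\bf (Devaney's continua)}
For all $\lambda,\mu>1/e$ there is a homeomorphism $\Lambda_\lambda\to\Lambda_\mu$ which conjugates $E_\lambda$ to $E_\mu$. It extends to a homeomorphism $\widehat\Lambda_\lambda\to\widehat\Lambda_\mu$, and also to a homeomorphism between the closures of $\Lambda_\lambda$ and $\Lambda_\mu$ in the Riemann sphere.
\end{thmA}

Next we consider other itineraries. Given a sequence $\s=(s_n)_{n\ge0}$ of non-negative integers, let
\[
\Lambda_{\lambda,\s}:=\{z\in\C:\ \im z\ge0\ \text{ and }\ s_n\pi\le|\im E_\lambda^n(z)|\le(s_n+1)\pi\ \text{ for all }n\ge0\}.
\]
The sequence of zeros gives $\Lambda_\lambda$. The topology of these sets depends neither on the parameter nor on the values of the non-zero symbols.

\begin{thmB}{\bf (Sets with a given itinerary)}
Let $\lambda,\mu>1/e$, and let $\s,\rr$ be bounded sequences such that $s_n=0$ if and only if $r_n=0$. Then $\Lambda_{\lambda,\s}$ and $\Lambda_{\mu,\rr}$ are homeomorphic, and so are their closures in the Riemann sphere.
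\end{thmB}

Finally, the homeomorphisms for different itineraries fit together. For $N\ge1$, let
\[
X^N_\lambda:=\{z\in\C:\ |\im E_\lambda^n(z)|\le N\pi\ \text{ for all }n\ge0\}.
\]

\begin{thmC}{\bf (Conjugacy in horizontal strips)}
For all $\lambda,\mu>1/e$ and $N\ge1$ there is a homeomorphism $H\colon X^N_\lambda\to X^N_\mu$ such that $H\circ E_\lambda=E_\mu\circ H$. It commutes with complex conjugation, and maps $\Lambda_{\lambda,\s}$ onto $\Lambda_{\mu,\s}$ for every $\s$ with entries smaller than $N$.
\end{thmC}

Hence the rigidity discovered by Douady and Goldberg cannot be detected inside any horizontal strip of finite height.

The mechanism behind these results is the following. Let $c_k=E_\lambda^k(0)$, and pull back the line $\R+\pi i$ along the real axis. After $k$ steps, the part near $c_k+\pi i$ passes by $0$ at a distance of about $1/(c_1\cdots c_k)$. Two steps later it has become a fold, whose tip has real part $c_{k-2}+o(1)$. The numbers $c_k$ are extremely sensitive to $\lambda$, but the rule $k\mapsto k-2$ is not, and the error is absorbed by the contraction. To make this rigorous we compare two inverse limits through an approximate conjugacy. This technique goes back to Mioduszewski \cite{Mio}, and was applied to entire functions of disjoint type by Rempe \cite{Rem16}.

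\medskip
\noindent{\bf Structure of the paper.}
Section \ref{sec-prelim} collects preliminary results, and Section \ref{sec-basic} contains the estimates on $E_\lambda$. In Section \ref{sec-model} we define the model and prove that it is independent of $\lambda$. In Section \ref{sec-compare} we show that it describes $E_\lambda$ exactly. Theorems A and B are proved in Section \ref{sec-AB}, and Theorem C in Section \ref{sec-C}.

\medskip
\noindent{\bf Notation.}
We write $\N=\{0,1,\dots\}$, and $\overline\N=\N\cup\{\infty\}$ for its one-point compactification. The open and closed upper half-planes in $\C$ are denoted by $\Hp$ and $\overline\Hp$. We fix $N\ge1$ and let $\Sigma=\{0,\dots,N-1\}^{\N}$, with the product topology. The index $j$ always ranges over $\{0,\dots,N-1\}$. Constants may depend on $\lambda$ and $N$.

\section{Preliminaries}\label{sec-prelim}

\subsection*{Results from complex analysis and dynamics}

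Hyperbolic metrics have curvature $-1$, and we use the Schwarz--Pick lemma freely (see \cite[Sect.~2]{Mil}). We also need the following consequence of Koebe's distortion theorem \cite[Thm.~1.3]{Pom}.

\begin{lemma}{\bf (Univalent maps on large disks)}\label{lem-koebe}
Let $g_n$ be univalent in $\{|\zeta|<r_n\}$, with $g_n(0)=0$, $g_n'(0)=1$ and $r_n\to\infty$. Then $g_n(\zeta)\to\zeta$ and $g_n'(\zeta)\to1$, locally uniformly in $\C$.
\end{lemma}

The only dynamical result that we quote is this one.

\begin{thm}{\bf (The Julia set, {\normalfont\cite{BR,Dev84}})}\label{thm-julia}
If $\lambda>1/e$, then $\mathcal J(E_\lambda)=\C$.
\end{thm}

\subsection*{Inverse limits}

\begin{defi}{\bf (Inverse limit of a system)}
A \emph{system} is a compact metrizable space $X$ together with continuous maps $f_0,\dots,f_{N-1}\colon X\to X$. Its \emph{inverse limit} is the compact space
\[
\widehat X:=\{(\s,(x_n))\in\Sigma\times X^{\N}:\ x_n=f_{s_n}(x_{n+1})\text{ for all }n\}.
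\]
We denote by $\widehat X_\s$ the fibre over $\s$. The \emph{shift} deletes the first term of both sequences. An \emph{isomorphism} between two inverse limits is a homeomorphism which preserves $\s$ and commutes with the shift.
\end{defi}

Note that $x_n$ and $\s$ determine $x_0,\dots,x_{n-1}$. Hence two points of $\widehat X_\s$ which agree at infinitely many indices are equal.

\begin{lemma}{\bf (Invariant relations)}\label{lem-relation}
Let $(X,f_j)$ and $(Y,g_j)$ be systems. Let $R\subset X\times Y$ be a closed set which projects onto $X$ and satisfies $(f_j\times g_j)(R)\subset R$ for all $j$. Say that $(\s,(x_n))\in\widehat X$ and $(\s,(y_n))\in\widehat Y$ are \emph{related} if $(x_n,y_n)\in R$ for all $n$. Assume that:
\begin{enumerate}[label={\em(\alph*)}]
\item each point of $\widehat X$ is related to at most one point of $\widehat Y$;
\item each point of $\widehat Y$ is related to at most one point of $\widehat X$;
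\item the points of $\widehat Y$ which are related to some point of $\widehat X$ are dense in $\widehat Y$.
\end{enumerate}
Then the related pairs form the graph of an isomorphism $\widehat X\to\widehat Y$.
\end{lemma}

\begin{proof}
Let $(\s,(x_n))\in\widehat X$. For each $m$, choose $y_m$ with $(x_m,y_m)\in R$, and set $y_n=g_{s_n}(y_{n+1})$ for $n<m$. Then $(x_n,y_n)\in R$ for $n\le m$. A diagonal argument as $m\to\infty$ gives a related point of $\widehat Y$. Thus the set of related pairs, which is compact and invariant under the shift, projects onto $\widehat X$. By (c) and compactness it also projects onto $\widehat Y$. Both projections are injective by (a) and (b), so they are homeomorphisms.
\end{proof}

\section{Basic properties of the dynamics of $E_\lambda$}\label{sec-basic}

Fix $\lambda>1/e$ and write $E=E_\lambda$. On the real axis, $E(x)-x\ge\eta$, where $\eta:=1+\log\lambda>0$. In particular $c_k:=E^k(0)\to\infty$. Let
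\[
\ell(z):=\log(|z|/\lambda),\qquad \ell(0):=-\infty,\qquad \ell(\pm\infty):=\infty .
\]
The restriction of $\ell$ to $(0,\infty)$ is the inverse of $E|_\R$. Let $b>0$ be the solution of $be^b=\lambda$, so that
\[
E(-b)=b,\qquad \ell(b)=\ell(-b)=-b .
\]
The intervals $I_k:=E^k([-b,b])$, $k\ge0$, have disjoint interiors and cover $[-b,\infty)$.

\subsection*{Inverse branches and itineraries}

For $z\in\overline\Hp\smallsetminus\{0\}$, with $\arg z\in[0,\pi]$, define
\[
\psi_j(z):=\begin{cases}\ell(z)+i(j\pi+\arg z), & j\text{ even},\\ \ell(z)+i((j+1)\pi-\arg z), & j\text{ odd}.\end{cases}
\]
Then $\psi_j$ is a homeomorphism onto the strip $S_j:=\{j\pi\le\im z\le(j+1)\pi\}$. Moreover, $E(\psi_j(z))$ equals $z$ if $j$ is even, and $\bar z$ if $j$ is odd. Setting $\psi_j(0)=\psi_j(\infty)=\infty$, we obtain a system on the closed disk $\D:=\overline\Hp\cup\{\infty\}$.

For $z\in\Lambda_{\lambda,\s}$, let $z_n$ be the one of $E^n(z)$ and its conjugate which lies in $\overline\Hp$. Then $z_n=\psi_{s_n}(z_{n+1})$. This identifies
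\[
Y_\lambda:=\{(\s,z):\ \s\in\Sigma,\ z\in\Lambda_{\lambda,\s}\}
\]
homeomorphically with the subset $\{z_0\neq\infty\}$ of $\widehat\D$. The remaining sequences in $\widehat\D$ are
\[
e_\infty=(\infty,\infty,\dots)\qquad\text{and}\qquad e_n=(\underbrace{\infty,\dots,\infty}_{n+1},0,c_1,c_2,\dots),\quad n\ge0,
\]
where $e_n$ occurs only if $s_i=0$ for all $i>n$.

When $\s$ is the sequence of zeros, $\widehat\D_\s$ is the compactification $\widehat\Lambda_\lambda$. Indeed, let $L_0=\R$, $L_1=\R+\pi i$ and $L_{n+1}=\psi_0(L_n)$ for $n\ge1$. Then $e_n$ joins an end of $L_n$ to an end of $L_{n+1}$, and $e_\infty$ is the right end of $L_0$.

\subsection*{Contraction of the inverse branches}

Let $\Omega:=\C\smallsetminus[0,\infty)$, and let $d$ be its hyperbolic distance. With $\arg z\in(0,2\pi)$, the formula for $\psi_j$ defines a conformal or anticonformal map from $\Omega$ onto a horizontal strip $W_j\subset\Hp\subset\Omega$, bounded by consecutive lines of the form $\im z\in2\pi\mathbb Z$. Hence $\psi_j$ does not increase $d$, and its hyperbolic derivative is smaller than $1$ at every point.

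\begin{lemma}{\bf (Definite contraction)}\label{lem-contract}
The following properties hold.
\begin{enumerate}[label={\em(\alph*)}]
\item There is $\theta<1$ such that, if $z,z'\in\Omega$ and both $\psi_j(z)$ and $\psi_j(z')$ have imaginary part at least $\pi/2$, then $d(\psi_j(z),\psi_j(z'))\le\theta\, d(z,z')$.
\item Every compact subset of $\Omega\cap\overline\Hp$ is contained in a compact set $K\subset\Omega\cap\overline\Hp$ which each $\psi_j$ maps into itself, with Lipschitz constant smaller than $1$ for $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\psi_j$ is an isometry onto $W_j$, whose hyperbolic density at height $t$ is $1/(2|\sin(t/2)|)$. The density of $\Omega$ at height $t$ is at most that of $\Hp$, which is $1/t$. The set $W_j\cap\{\im z\ge\pi/2\}$ is hyperbolically convex in $W_j$, since it is either $W_j$ or a metric neighbourhood of a hyperbolic half-plane. So we may take $\theta=\sup_{t\ge\pi/2}2|\sin(t/2)|/t<1$.

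(b) The function $t\mapsto (t/\sin t)e^{-t\cot t}$ is continuous on $(0,\pi)$, with limits $1/e$ and $\infty$ at the endpoints. Choose $t$ at which it equals $\lambda$. Then $q=t\cot t+it$ is a fixed point of $\psi_0$. Let $K$ be the intersection of $\overline\Hp$ with the closed hyperbolic disk of radius $r$ about $q$. Clearly $\psi_0(K)\subset K$.

The density of $\Omega$ is at least $1/(2|z|)$, so $|\ell(z)-\ell(q)|\le2r$ on $K$. Thus, for $j\ge1$, the points of $\psi_j(K)$ have real part $O(r)$ and imaginary part in $[\pi,N\pi]$. Their distance to $q$ is $O(\log r)$, already in the metric of $\Hp$. Hence $\psi_j(K)\subset K$ if $r$ is large. Finally, the hyperbolic disk is compact and convex, and the hyperbolic derivatives of the $\psi_j$ are bounded away from $1$ on it.
\end{proof}

\subsection*{Orbits near the real axis}

For $x\in\R$, let $\Delta_k(x):=(E^k)'(x)=E(x)E^2(x)\cdots E^k(x)$, with $\Delta_0=1$.

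\begin{lemma}{\bf (Growth of the derivative)}\label{lem-growth}
There is $\kappa>0$ such that, if $k\ge1$, $x\ge-b$ and $T=E^k(x)$, then $\Delta_k(x)\ge\kappa T$. Moreover, $\log\Delta_k(x)/\log T\to1$ as $T\to\infty$, uniformly in $k$ and $x$.
\end{lemma}

\begin{proof}
The factors of $\Delta_k(x)$ are at least $b$, and each exceeds the previous one by at least $\eta$. So at most $1+1/\eta$ of them are smaller than $1$, which gives the lower bound. The last factor is $T$, and the one before it, if any, is $\ell(T)$. The others are at most $t:=\ell^2(T)$, and there are at most $1+t/\eta$ of them. Hence $\Delta_k(x)\le T\,\ell(T)\,t^{1+t/\eta}=T^{1+o(1)}$.
\end{proof}

Our boxes are the rectangles
\[
Q(T):=\{w:\ |\re w-T|\le1,\ \pi/2\le\im w\le N\pi\},\qquad T\in\R .
\]
For $k\ge1$, the $k$-th iterate of the principal branch of $\log(z/\lambda)$ is univalent in $\C\smallsetminus(-\infty,c_{k-1}]$. It agrees with $\psi_0^k$ on $\Hp$ and with $\ell^k$ on $(c_{k-1},\infty)$, and we denote it by $\psi_0^k$ as well. Put $A:=N\pi+2$.

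\begin{lemma}{\bf (Pulling back a box)}\label{lem-box}
Let $k\ge0$, $x\ge-b$ and $T=E^k(x)$. As $T\to\infty$, we have $\Delta_k(x)\,(\psi_0^k)'(T+\zeta)\to1$, locally uniformly in $\zeta$ and uniformly in $k$ and $x$. In particular, if $T$ is large, every $z\in\psi_0^k(Q(T))$ satisfies
\begin{equation}\label{eq-box}
|z-x|\le A/\Delta_k(x)\qquad\text{and}\qquad \im z\ge1/\Delta_k(x).
\end{equation}
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$, convexity gives
\[
T-c_{k-1}\ge E^{k-1}(b)-E^{k-1}(0)\ge b\,\Delta_{k-1}(0),
\]
which tends to infinity with $k$. Therefore $T-c_{k-1}\to\infty$ as $T\to\infty$, uniformly in $k$. Now apply Lemma \ref{lem-koebe} to $\zeta\mapsto\Delta_k(x)(\psi_0^k(T+\zeta)-x)$.
\end{proof}

The next lemma describes the folds. It is the key estimate of the paper.

\begin{lemma}{\bf (Passing near the asymptotic value)}\label{lem-fold}
There is $A'>0$ such that the following hold for all sufficiently large $k$.
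\begin{enumerate}[label={\em(\alph*)}]
\item Let $|x|\le b$, $z\in\psi_0^k(Q(E^k(x)))$ and $y=\max\{\ell(x),-c_{k-1}\}$. Then $|\ell(z)-y|\le|y|/4+A'$.
\item The map $\Phi_k(T):=\ell\big(\max\{\ell^{k+1}(T),-c_{k-1}\}\big)$ is $\frac12$-Lipschitz on $I_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|x|\le b$, and put $T=E^k(x)$, $\Delta=\Delta_k(x)$, $\delta=1/\Delta_k(0)$ and $L=\max\{4A,4/b\}$. For large $k$, both $T$ and $c_k$ are large. By Lemma \ref{lem-box}, the derivative of $\psi_0^k$ is then within a factor $2$ of $1/\Delta$ on $[T-L,T+L]$, and within a factor $2$ of $\delta$ on $[c_k-L,c_k+L]$. Since $\psi_0^k$ is increasing, with $\psi_0^k(T)=x$ and $\psi_0^k(c_k)=0$, we obtain
\begin{align}
|T-c_k|\le L\quad&\Longrightarrow\quad |x|\le2L\delta\ \text{ and }\ \delta/2\le1/\Delta\le2\delta,\label{eq-near}\\
|T-c_k|\ge L\quad&\Longrightarrow\quad |x|\ge (L/2)\max\{\delta,1/\Delta\}.\label{eq-far}
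\end{align}

(a) In case \eqref{eq-near}, the estimates \eqref{eq-box} give $\delta/2\le|z|\le(2L+2A)\delta$. In case \eqref{eq-far}, they give $|z-x|\le|x|/2$. In both cases $|z|$ is comparable to $\max\{|x|,\delta\}$, with constants independent of $k$ and $x$. Hence, for some constant $A'$,
\[
\big|\ell(z)-\max\{\ell(x),\ell(\delta)\}\big|\le A'.
\]
By Lemma \ref{lem-growth}, $\log\Delta_k(0)/\log c_k\to1$, and $\log c_k=c_{k-1}+\log\lambda$. So $\ell(\delta)$ lies between $-\frac54c_{k-1}$ and $-\frac34c_{k-1}$ for large $k$. As $\ell(x)<0$, the maximum above lies between $\frac54y$ and $\frac34y$.

(b) We have $\delta=1/(c_k\Delta_{k-1}(0))$, so $2L\delta\le\lambda^2/c_k$ for large $k$. In case \eqref{eq-near} this gives $\ell(x)\le\log(\lambda/c_k)=-c_{k-1}$. Thus $\Phi_k$ is constant on $[c_k-L,c_k+L]$. Elsewhere $\Phi_k$ is continuous and piecewise smooth. Its derivative is either $0$ or has modulus $1/(|\ell(x)|\,|x|\,\Delta)$, which is at most $2/(bL)\le1/2$ by \eqref{eq-far}.
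\end{proof}

\section{The model}\label{sec-model}

The model records the real part of a point and, when this is not far to the left, the number of steps during which the point has been pulled back along the real axis. The real part evolves under $\ell$, except for two modifications. First, the values of $\ell$ near $0$ are truncated as in Lemma \ref{lem-fold}. Second, $\ell$ is altered on a compact part of the negative axis, so as to make a certain return map expanding. We begin with the latter.

\begin{lemma}{\bf (An expanding return map)}\label{lem-beta}
There is a decreasing homeomorphism $\beta\colon[-\infty,-b]\to[-b,\infty]$, equal to $\ell$ near $-\infty$, with the following property. For $i\ge0$, let $J_i\subset(0,b]$ be the interval which $\beta\circ\ell$ maps onto $I_i$. Then the decreasing homeomorphism
\[
G_i:=\ell^i\circ\beta\circ\ell\colon J_i\to[-b,b]
\]
has a $\frac12$-Lipschitz inverse.
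\end{lemma}

\begin{proof}
Where $\beta=\ell$, the inverse of $G_i$ is $\xi\mapsto E(-E^{i+1}(\xi))$. Put $t=E^{i+1}(\xi)$. By Lemma \ref{lem-growth}, the derivative has modulus $\lambda e^{-t}\Delta_{i+1}(\xi)\le\lambda e^{-t}t^2\le1/2$ for all $i\ge i_0$, say, with $i_0\ge1$. We set $\beta=\ell$ on $[-\infty,-E^{i_0}(b)]$. This determines the intervals $J_i$ for $i\ge i_0$, and they cover $(0,x_0]$, where $x_0=E(-E^{i_0}(b))<b$.

Divide $[x_0,b]$ into equal intervals $J_{i_0-1},\dots,J_0$, numbered from left to right. For $i<i_0$, let $G_i\colon J_i\to[-b,b]$ be the decreasing affine bijection, whose slope has modulus at least $2$. Define $\beta(\ell(x)):=E^i(G_i(x))$ for $x\in J_i$. These definitions agree at the endpoints because $E(-b)=b$.
\end{proof}

\begin{defi}{\bf (The model)}\label{def-model}
Let $B:=[-\infty,-b]$ and $C_k:=[-b,\infty]\times\{k\}$ for $k\in\overline\N$. Let $M$ be the compact space obtained from the disjoint union of $B$ and $[-b,\infty]\times\overline\N$ by identifying $-b\in B$ and all the points $(-b,k)$ to a single point $p$. The points $-\infty$ and $(\infty,k)$ are the \emph{ends} of $M$. Put
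\[
d_0=d_1:=-b,\qquad d_k:=\beta^{-1}(c_{k-2})\quad(2\le k<\infty),\qquad d_\infty:=-\infty .
\]
We define $u_j\colon M\to M$ by $u_j(y):=(\beta(y),0)$ for $y\in B$, and
\[
u_j(x,k):=\begin{cases}
\max\{\ell(x),d_k\}\in B, & |x|\le b,\\
(\ell(x),k+1), & x\ge b,\ j=0,\\
(\ell(x),0), & x\ge b,\ j\ge1 .
\end{cases}
\]
\end{defi}

Here $\infty+1=\infty$. For large $k$ we have $d_k=-c_{k-1}$, so $d_k\to d_\infty$. Every applicable formula gives $p$ at $x=\pm b$ and at $y=-b$. Hence the maps $u_j$ are continuous and fix $p$. Observe that all the $u_j$ with $j\ge1$ coincide.

\begin{prop}{\bf (Independence of the parameter)}\label{prop-indep}
Let $\lambda,\mu>1/e$, and mark with a tilde the objects associated with $\mu$. There is an increasing homeomorphism $h$ of $[-\infty,\infty]$ such that $h(0)=0$, $h(-b)=-\tilde b$ and $h\circ\ell=\tilde\ell\circ h$ on $[-b,\infty]$, and such that
\[
y\mapsto h(y),\qquad (x,k)\mapsto(h(x),k)
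\]
defines a homeomorphism $M\to\tilde M$ which conjugates $u_j$ to $\tilde u_j$ for all $j$.
\end{prop}

\begin{proof}
Given an increasing homeomorphism $g\colon[-b,b]\to[-\tilde b,\tilde b]$, let $g^*$ be the odd function which equals $\tilde G_i^{-1}\circ g\circ G_i$ on each $J_i$. It is again an increasing homeomorphism between these intervals. By Lemma \ref{lem-beta}, the operation $g\mapsto g^*$ halves, at least, both the uniform distance between two maps and the uniform distance between their inverses. Its iterates therefore converge to an odd increasing homeomorphism $h$ with $h=h^*$.

Extend $h$ by $\tilde E^i\circ h\circ\ell^i$ on $I_i$, by $\tilde\ell\circ h\circ E$ on $(-\infty,-b]$, and by $h(\pm\infty)=\pm\infty$. The result is an increasing homeomorphism. It satisfies $h\circ\ell=\tilde\ell\circ h$ on $[0,\infty]$ by construction, and on $[-b,0]$ by oddness. For $x\in J_i$,
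\[
\tilde\beta(h(\ell(x)))=\tilde\beta(\tilde\ell(h(x)))=\tilde E^i(\tilde G_i(h(x)))=\tilde E^i(h(G_i(x)))=h(\beta(\ell(x))).
\]
Thus $h\circ\beta=\tilde\beta\circ h$ on $B$. Finally $h(c_k)=\tilde c_k$, and hence $h(d_k)=\tilde d_k$, for all $k$. So $h$ respects every formula in Definition \ref{def-model}.
\end{proof}

We define the \emph{size} of a point of $M$ by $\tau(p):=-b$ and, away from $p$, by
\[
\tau(y):=\beta(y),\qquad \tau(x,k):=E^k(x)\quad(k<\infty),\qquad \tau(x,\infty):=\infty .
\]
For $2\le k<\infty$ and $|x|\le b$ we have
\begin{equation}\label{eq-drop}
\beta(\max\{\ell(x),d_k\})\le c_{k-2},\qquad\text{while}\qquad E^k(x)\ge E^{k-1}(b)>c_{k-1}.
\end{equation}
It follows that $\tau(u_j(m))\le\tau(m)$ for all $m\in M$ and all $j$.

\begin{lemma}{\bf (Types of orbits in the model)}\label{lem-types}
Every $(\s,(m_n))\in\widehat M$ is of one of the following types.
\begin{enumerate}[label={\em(\Roman*)}]
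\item $m_n=p$ for all $n$.
\item $m_n=(\infty,k_n)$ for all $n$, where $k_n\in\overline\N$ is the number of consecutive zeros in $\s$ starting at position $n$.
\item For all large $n$, $m_n=(x_n,\infty)$, with $x_n$ finite and $x_{n+1}=E(x_n)$.
\item For all large $n$, $m_n$ is neither an end nor a point of $C_\infty$, and $\tau(m_n)\to\infty$. The sequence visits $C_0$ infinitely often. Its late visits $m_{n_i}=(T_i,0)$, listed in order, satisfy for some $k=k(i)$ one of the following:
\begin{enumerate}[label={\em(\alph*)}]
\item $n_{i+1}-n_i=k+1$, $m_{n_i+1}=(x,k)$ with $x>b$, and $T_i=\ell^{k+1}(T_{i+1})$;
\item $n_{i+1}-n_i=k+2$, $m_{n_i+1}\in B$, $T_{i+1}\in I_k$, and $T_i=\beta(\max\{\ell^{k+1}(T_{i+1}),d_k\})$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Outside type (I) we have $m_n\ne p$ for all large $n$, and we consider only such $n$.

If $m_n=(x,\infty)$, then $m_{n+1}=(E(x),\infty)$. If $m_n=-\infty$, then $m_{n+1}=(0,\infty)$. If $m_n=(\infty,k)$, then $m_{n+1}$ is an end. So if the sequence meets $C_\infty$ or an end, it is either of type (III), or of the form $m_n=(\infty,k_n)$ for all $n$. In the latter case, $k_n=0$ when $s_n\ne0$ and $k_n=k_{n+1}+1$ when $s_n=0$, which gives type (II).

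In the remaining case, $m_n\in C_k$ with $k\ge1$ implies $m_{n+1}\in C_{k-1}$. Also, $m_n\in B$ implies $m_{n+1}\in C_k$ for some finite $k\ge2$. Hence $C_0$ is visited infinitely often, and (a) or (b) holds by the definition of $u_j$. In both cases $T_{i+1}\ge E(T_i)$, by \eqref{eq-drop} in case (b). Thus $T_i\to\infty$, and $\tau(m_n)$, being non-decreasing, tends to infinity.
\end{proof}

\section{Comparison of $E_\lambda$ with the model}\label{sec-compare}

In this section we prove the following result, from which all the main theorems are deduced.

\begin{thm}{\bf (The model is exact)}\label{thm-exact}
There is an isomorphism $\widehat M\to\widehat\D$, $(\s,(m_n))\mapsto(\s,(z_n))$, with the following properties.
\begin{enumerate}[label={\em(\alph*)}]
\item $z_n=\infty$ if and only if $m_n$ is an end.
\item If $z_n$ is real for all large $n$, then $m_n=(z_n,\infty)$ for all large $n$.
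\end{enumerate}
\end{thm}

We first attach a box to each point of $M$, and check that the inverse branches map boxes into boxes. Then we verify the hypotheses of Lemma \ref{lem-relation}.

\subsection*{The boxes}

Put $\varepsilon:=\frac12\min\{1,b^2\}$, so that $\varepsilon\le b/2$ and $\ell(b+\varepsilon)\le-b/2$. Fix $T_*>\max\{b,2A\}$ so large that:
\begin{itemize}
\item \eqref{eq-box} holds whenever $E^k(x)\ge T_*$, and $A/(\kappa T_*)\le\varepsilon$;
\item if $E^k(b)\ge T_*$, then Lemma \ref{lem-fold} applies and $d_k=-c_{k-1}$;
\item if $y\in B$ and $\beta(y)\ge T_*$, then $\beta(y)=\ell(y)$ and $|y|\ge\max\{4A',2N\pi\}$.
\end{itemize}
By Lemma \ref{lem-contract}(b), we may fix an invariant compact set $K\subset\Omega\cap\overline\Hp$ which contains all the boxes $Q(T)$ with $-b\le T\le T_*$, and the rectangle
\[
K_0:=\{-2E(T_*)\le\re z\le-b/2,\ 0\le\im z\le N\pi\}.
\]
For $y\in(-\infty,-b]$, let $P(y):=\{|\re z-y|\le|y|/2,\ 0\le\im z\le N\pi\}$.

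\begin{defi}{\bf (The relation)}
Let $R\subset M\times\D$ be the set of pairs $(m,z)$ of the following kinds.
\begin{enumerate}[label=(R\arabic*)]
\item $m=(x,k)$ with $-b<x<\infty$, $k<\infty$ and $E^k(x)\ge T_*$, and $z\in\psi_0^k(Q(E^k(x)))$.
\item $m=(x,\infty)$ with $-b<x<\infty$, and $z=x$.
\item $m=y\in B$ with $T_*\le\beta(y)<\infty$, and $z\in P(y)$.
\item $m$ is an end, and $z=\infty$.
\item $\tau(m)\le T_*$, and $z\in K$.
\end{enumerate}
\end{defi}

By \eqref{eq-box} and Lemma \ref{lem-growth}, pairs of kind (R1) or (R2) satisfy
\begin{equation}\label{eq-close}
|z-x|\le\varepsilon\quad\text{if }k\ge1,\qquad\qquad |z-x|\le A\le x/2\quad\text{if }k=0 .
\end{equation}

\begin{prop}{\bf (Boxes are mapped into boxes)}\label{prop-inv}
The set $R$ is closed, projects onto $M$, and satisfies $(u_j\times\psi_j)(R)\subset R$ for all $j$.
\end{prop}

\begin{proof}
Every point of $M$ appears in one of (R1)--(R5).

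\emph{Closedness.} The pairs (R4) form a closed set. So do the pairs (R5), since $\{\tau\le T_*\}$ is a finite union of compact arcs. A limit of pairs (R3) is of kind (R3) or (R4). Consider a convergent sequence of pairs (R1) or (R2), along which we may assume that $x$ and $k$ converge. If $x\to\infty$, the limit is of kind (R4), by \eqref{eq-close}. If $x\to-b$, then eventually $k\ge1$, and the limit lies in $\{p\}\times K_0$, again by \eqref{eq-close}. Otherwise the limit is of kind (R1) if $k$ stays bounded. If $k\to\infty$ it is of kind (R2), because $|z-x|\le A/(\kappa E^k(-b))\to0$.

\emph{Invariance.} The pairs (R4) are invariant. The pairs (R5) are invariant because $\tau$ does not increase and $\psi_j(K)\subset K$. For the other pairs, recall that $\psi_j(z)$ lies in $S_j$ and has real part $\ell(z)$.

Let $(y,z)$ be of kind (R3). Then $|y|/2\le|z|\le2|y|$, so $|\ell(z)-\beta(y)|\le\log2$. Since $\re z<0$, we have $\im\psi_j(z)\ge\pi/2$, also for $j=0$. Hence $\psi_j(z)\in Q(\beta(y))$, and the image pair is of kind (R1).

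Now let $((x,k),z)$ be of kind (R1) or (R2). There are three cases.
\begin{enumerate}[label=(\roman*)]
\item Suppose $x>b$ and $j=0$. Since $E^{k+1}(\ell(x))=E^k(x)$, the image pair is of the same kind.
\item Suppose $x>b$ and $j\ge1$. By \eqref{eq-close}, $|z-x|\le x/2$, so $\psi_j(z)\in Q(\ell(x))$. The image pair is of kind (R1) if $\ell(x)\ge T_*$, and of kind (R5) otherwise.
\item Suppose $|x|\le b$, so that $k\ge1$, and let $y=\max\{\ell(x),d_k\}$. If $(x,k)=(0,\infty)$, the image pair is of kind (R4). Otherwise
\[
|\ell(z)-y|\le|y|/4+A'.
\]
This is Lemma \ref{lem-fold}(a) if $k<\infty$, and it is trivial if $k=\infty$. If $\beta(y)\ge T_*$, it gives $\psi_j(z)\in P(y)$, so the image pair is of kind (R3). If $\beta(y)\le T_*$, then $|y|\le E(T_*)$ and $A'\le E(T_*)/4$, so $\ell(z)\ge-2E(T_*)$. Moreover $\ell(z)\le\ell(b+\varepsilon)\le-b/2$ by \eqref{eq-close}. Hence $\psi_j(z)\in K_0$, and the image pair is of kind (R5).\qedhere
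\end{enumerate}
\end{proof}

\subsection*{Uniqueness and density}

From now on, \emph{related} refers to $R$, as in Lemma \ref{lem-relation}. If $(\s,(z_n))$ is related to $(\s,(m_n))$, then the type of $(m_n)$ in Lemma \ref{lem-types} is reflected in $(z_n)$ as follows.
\begin{enumerate}[label=(\Roman*)]
\item $z_n\in K$ for all $n$.
\item $z_n=\infty$ for all $n$.
\item $z_n=x_n$ for all large $n$, and $x_n\to+\infty$.
\item $z_{n_i}\in Q(T_i)$ for all large $i$, and $T_i\to\infty$.
\end{enumerate}
These four behaviours are mutually exclusive.

\begin{lemma}{\bf (The model determines the orbit)}\label{lem-u1}
Each point of $\widehat M$ is related to at most one point of $\widehat\D$.
\end{lemma}

\begin{proof}
Let $(z_n)$ and $(z_n')$ be related to the same point. For types (II) and (III) there is nothing to prove. For type (I), both sequences stay in $K$, where all the $\psi_j$ are uniform contractions, so they coincide.

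For type (IV), let $a_i=d(z_{n_i},z'_{n_i})$ for large $i$. The numbers $a_i$ are bounded, since the boxes $Q(T)$ all have the same diameter in the hyperbolic metric of $\Hp\subset\Omega$. From time $n_{i+1}$ down to time $n_i$ the distance does not increase, and Lemma \ref{lem-contract}(a) applies at the last step. Hence $a_i\le\theta a_{i+1}$, which forces $a_i=0$ for all large $i$.
\end{proof}

\begin{lemma}{\bf (The orbit determines the model)}\label{lem-u2}
Each point of $\widehat\D$ is related to at most one point of $\widehat M$.
\end{lemma}

\begin{proof}
Let $(m_n)$ and $(m_n')$ be related to $(\s,(z_n))$. They have the same type. For types (I), (II) and (III) they are then determined by $\s$ and $(z_n)$, so we assume that they are of type (IV).

For large $n$ both have size greater than $T_*$, so only pairs (R1) and (R3) occur. For such pairs:
\begin{itemize}
\item if $m_n\in C_0$, then $\re z_n>0$ and $\im z_n\ge\pi/2$;
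\item if $m_n\in C_k$ with $k\ge1$, then $\im z_n\le\varepsilon<\pi/2$;
\item if $m_n\in B$, then $\re z_n<0$.
\end{itemize}
Hence the two sequences eventually visit $C_0$ at the same times $n_i$. Write $m_{n_i}=(T_i,0)$ and $m'_{n_i}=(T_i',0)$. Since $z_{n_i}\in Q(T_i)\cap Q(T_i')$, we have $|T_i-T_i'|\le2$.

In Lemma \ref{lem-types}, alternative (a) gives $\re z_{n_i+1}>0$ by \eqref{eq-close}, whereas (b) gives $\re z_{n_i+1}<0$. So the same alternative holds for both sequences, and then with the same $k$. In case (a), the points $T_i$ and $T_i'$ are the images of $T_{i+1}$ and $T'_{i+1}$ under $\ell^{k+1}$. Between these two points, the derivative of $\ell^{k+1}$ is at most $1/(\kappa T_*)\le1/2$, by Lemma \ref{lem-growth}. In case (b) they are the images under $\Phi_k$, by the choice of $T_*$, and Lemma \ref{lem-fold}(b) applies. In both cases
\[
|T_i-T_i'|\le\tfrac12|T_{i+1}-T_{i+1}'|.
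\]
Therefore $T_i=T_i'$ for all large $i$, and the two sequences coincide.
\end{proof}

\begin{lemma}{\bf (Density of related points)}\label{lem-dense}
The points of $\widehat\D$ which are related to some point of $\widehat M$ are dense in $\widehat\D$.
\end{lemma}

\begin{proof}
The sequence $e_\infty$ is related to the sequence of type (II). Suppose next that some $z_n$ is real. Then, for all large $n$, we have $s_n=0$, $z_n>b$ and $z_{n+1}=E(z_n)$. Put $m_n=(z_n,\infty)$ for these $n$, and define the earlier terms by $m_n=u_{s_n}(m_{n+1})$. This is a related point, by Proposition \ref{prop-inv}.

Any other point of $\widehat\D$ corresponds to a pair $(\s,z)\in Y_\lambda$ such that the orbit of $z$ avoids the lines $\im z\in\pi\mathbb Z$. Let $U$ be a small disk about $z$. By Theorem \ref{thm-julia} and Montel's theorem, there is a least $n$ such that $E^n(U)$ meets one of these lines, and $n\to\infty$ as $U$ shrinks to $z$. For $i<n$, the set $E^i(U)$ lies in the same open strip as $E^i(z)$. The set $E^n(U)$ is connected, so some $z'\in U$ is mapped by $E^n$ to the boundary of the strip containing $E^n(z)$. Then $E^{n+1}(z')$ is real, and $(s_0\dots s_n000\dots,z')\in Y_\lambda$. As $U$ shrinks, these points converge to $(\s,z)$.
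\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exact}]
By Proposition \ref{prop-inv} and Lemmas \ref{lem-u1}--\ref{lem-dense}, Lemma \ref{lem-relation} applies to $R$ and gives the isomorphism. Property (a) is immediate from the definition of $R$. Property (b) was seen in the first paragraph of the proof of Lemma \ref{lem-dense}.
\end{proof}

\section{Sets with a given itinerary: Proof of Theorems A and B}\label{sec-AB}

Let $\lambda,\mu>1/e$. The homeomorphism of Proposition \ref{prop-indep}, applied to each coordinate, is an isomorphism between the inverse limits of the two models, and it preserves ends. Combining it with Theorem \ref{thm-exact} for $\lambda$ and for $\mu$, we obtain an isomorphism
\[
\Theta\colon\widehat\D(\lambda)\longrightarrow\widehat\D(\mu),\qquad (\s,(z_n))\longmapsto(\s,(\tilde z_n)).
\]
It satisfies $z_n=\infty$ if and only if $\tilde z_n=\infty$. In particular, it restricts to a homeomorphism $Y_\lambda\to Y_\mu$. Moreover,
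\begin{equation}\label{eq-real}
\text{if $z_n$ is real for all large $n$, then $\tilde z_n=h(z_n)$ for all large $n$.}
\end{equation}

\begin{proof}[Proof of Theorem A]
Take $N=1$. Then $\widehat\D(\lambda)=\widehat\Lambda_\lambda$ and $Y_\lambda=\Lambda_\lambda$, and the shift acts on $\Lambda_\lambda$ as $E_\lambda$. So $\Theta$ is a homeomorphism $\widehat\Lambda_\lambda\to\widehat\Lambda_\mu$ which restricts to a conjugacy $\Lambda_\lambda\to\Lambda_\mu$. These two sets are closed and unbounded in $\C$. Their closures in the sphere are therefore their one-point compactifications, to which any homeomorphism extends.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $N$ larger than all the entries of $\s$ and $\rr$. The maps $u_j$ with $j\ge1$ coincide, so the fibres $\widehat M_\s$ and $\widehat M_\rr$ consist of the same sequences. By Theorem \ref{thm-exact}, both $\Lambda_{\lambda,\s}$ and $\Lambda_{\lambda,\rr}$ are homeomorphic to the set of those sequences for which $m_0$ is not an end. Finally, $\Theta$ maps $\Lambda_{\lambda,\rr}$ homeomorphically onto $\Lambda_{\mu,\rr}$. All these sets are closed in $\C$, so the statement on closures follows as before.
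\end{proof}

\section{Conjugacy in horizontal strips: Proof of Theorem C}\label{sec-C}

The set $X^N_\lambda\cap\overline\Hp$ is the union of the sets $\Lambda_{\lambda,\s}$, $\s\in\Sigma$, but this union is not disjoint. We have to check that $\Theta$ takes the same value at the different itineraries of a point.

\begin{lemma}{\bf (Points with several itineraries)}\label{lem-glue}
Let $z\in\Lambda_{\lambda,\s}$ and $\Theta(\s,z)=(\s,\tilde z)$. If $z$ is real, then $\tilde z=h(z)$. If $z$ also belongs to $\Lambda_{\lambda,\rr}$, with $\rr\in\Sigma$, then $\Theta(\rr,z)=(\rr,\tilde z)$.
\end{lemma}

\begin{proof}
If $z\in\Lambda_{\lambda,\s}\cap\Lambda_{\lambda,\rr}$ and $s_n\ne r_n$, then $z_n$ lies on the common boundary of two strips, so $z_{n+1}$ is real. Hence, for both statements, we may assume that $z_n$ is real for all large $n$.

We claim that, for every $n$, either $z_n$ and $\tilde z_n$ are both non-real, or both are real and $\tilde z_n=h(z_n)$. For large $n$ this is \eqref{eq-real}. Now $\psi_j(w)$ is real precisely when $j=0$ and $w>0$, and then it equals $\ell(w)$. Since $h$ preserves signs and $h\circ\ell=\tilde\ell\circ h$ on $(0,\infty)$, the claim passes from $n+1$ to $n$. The case $n=0$ is the first statement.

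For the second, let $(\tilde z_n')$ be the sequence given by $\Theta(\rr,z)$. By \eqref{eq-real}, $\tilde z_n'=\tilde z_n$ for large $n$. Suppose that $\tilde z'_{n+1}=\tilde z_{n+1}$. If $s_n=r_n$, then clearly $\tilde z_n'=\tilde z_n$. Otherwise $z_{n+1}$ is real and $\psi_{s_n}(z_{n+1})=\psi_{r_n}(z_{n+1})$. For real $w\ne0$, whether $\psi_{s_n}(w)=\psi_{r_n}(w)$ holds depends only on the sign of $w$, and not on the parameter. By the claim, $\tilde z_{n+1}$ is real and has the sign of $z_{n+1}$. So again $\tilde z_n'=\tilde z_n$, and the lemma follows by downward induction.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{lem-glue}, applied to $\Theta$ and to $\Theta^{-1}$, the formula $\Theta(\s,z)=(\s,H(z))$ defines a bijection
\[
H\colon X^N_\lambda\cap\overline\Hp\longrightarrow X^N_\mu\cap\overline\Hp .
\]
It maps $\Lambda_{\lambda,\s}$ onto $\Lambda_{\mu,\s}$, and equals $h$ on $\R$. The set $Y_\lambda$ is closed in $\Sigma\times\overline\Hp$, and $\Sigma$ is compact. So the projection $Y_\lambda\to X^N_\lambda\cap\overline\Hp$ is a closed map, and hence a quotient map. The same holds for $\mu$. Therefore $H$ is a homeomorphism. Since $H(\R)=\R$, the rule $H(\bar z)=\overline{H(z)}$ extends it to a homeomorphism $X^N_\lambda\to X^N_\mu$.

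Let $z\in\Lambda_{\lambda,\s}$. As $\Theta$ commutes with the shift, $H(z_1)=\tilde z_1$. If $s_0$ is even, then $E_\lambda(z)=z_1$ and $E_\mu(H(z))=\tilde z_1$. If $s_0$ is odd, both identities hold with the right-hand sides conjugated. In either case $H(E_\lambda(z))=E_\mu(H(z))$. By symmetry, this also holds in the lower half-plane.
\end{proof}

\begin{remark}
For $\lambda\ne\mu$, the theorem of Douady and Goldberg shows that $H$ does not extend to a conjugacy of the plane. The bound on the imaginary parts enters our proof through the size of the boxes. We have not considered non-real parameters, and we do not determine when two itineraries with different sets of zeros give homeomorphic continua. Theorem \ref{thm-exact} reduces the latter problem to a question about the two explicit maps $u_0$ and $u_1$.
\end{remark}

\end{document}
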